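\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\opt}{\texttt{OPT}}
\newcommand{\PCC}{\texttt{PCC}}
\newcommand{\Peel}{\texttt{Peel}}
\newcommand{\Split}{\texttt{Split}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\sib}{\mathrm{sib}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\E}{\mathbf{E}}

\title{Hierarchical Clustering with Dissimilarities:\\ Between $4/5$ and $11/12$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A standard way to score a hierarchical clustering of data with pairwise dissimilarities is to reward each pair with its weight times the size of the smallest cluster containing it \citep{CKMM}. A random tree is a $\frac23$-approximation. The best ratio known so far was $0.74$, and the best hardness result left room for a ratio of $0.996$. We remove more than half of this gap. We give a $\frac45$-approximation algorithm, and we prove that an $\frac{11}{12}$-approximation is NP-hard under the Unique Games Conjecture. The algorithm rests on an inequality that bounds the value of every hierarchy in terms of the Max-Cut semidefinite program. The hardness rests on a Gaussian noise bound that covers all levels of a hierarchy at once. We then consider triplet constraints. Logarithmically many constraints cost almost nothing, however they depend on each other. With unrestricted constraints the problem is NP-hard to approximate within $n^{1-\epsilon}$, and the guarantee of \citet{CNC} in terms of the dependency measure is optimal up to logarithmic factors under the Unique Games Conjecture.
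\end{abstract}

\section{Introduction}

A hierarchical clustering (HC) of $n$ data points is a rooted binary tree whose leaves are the points. Each node stands for the cluster of leaves below it, so one tree describes the data at every scale. Since the work of \citet{Das}, HC has been studied as an optimization problem, and one can ask how close to the best tree an efficient algorithm can come.

When the data comes as dissimilarities, this question is poorly understood. Average linkage and local search guarantee about two thirds of the optimum \citep{CKMM}. \citet{CNC} showed that a random tree, which never reads its input, does equally well. They also showed that random cutting tolerates user constraints, with a loss governed by a \emph{dependency measure} of the constraints. Their work leaves two questions. How much can an algorithm gain by looking at the data? Is the loss caused by constraints a weakness of random cutting, or is it inherent in the problem?

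\paragraph{Background on the Dissimilarity Objective.}
The input is a set $V$ of $n$ points and weights $w_{ij}\ge0$ on unordered pairs of distinct points. For a tree $T$, let $T_{ij}$ be the smallest cluster that contains $i$ and $j$. The \emph{dissimilarity-HC} problem is to maximize
\begin{equation}\label{eq:obj}
\dis(T)=\sum_{\{i,j\}} w_{ij}\,|T_{ij}|.
\end{equation}
We write $\opt$ for the maximum. A \emph{triplet constraint} $ab|c$ on three distinct points demands that $c\notin T_{ab}$.

\citet{CCN} were the first to beat the random tree, with a ratio of about $0.6671$. \citet{RS} obtained $0.716$, and \citet{NYA} obtained $0.74$, the best ratio we know of. On the negative side, \citet{CGL} proved that beating $9159/9189\approx0.9967$ is NP-hard under the Unique Games Conjecture (UGC) of \citet{Khot}.

\paragraph{Our Results.}
\emph{i}) We give a polynomial-time $\frac45$-approximation for dissimilarity-HC (Theorem~\ref{th:alg}). The main new step is to turn the whole heavy path of an optimal tree into one solution of the Max-Cut semidefinite program (SDP). A second step turns any cut, however unbalanced, into a good tree.

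\emph{ii}) Under the UGC, we show that an $\frac{11}{12}$-approximation is NP-hard, even if all points have the same weighted degree (Theorem~\ref{th:hard}). The share of the optimum that is provably out of reach thus grows from about $0.3\%$ to more than $8\%$.

\emph{iii}) With $k$ feasible triplet constraints, we obtain the ratio $\frac45(1-5k/n)$ in time $2^{O(k)}\mathrm{poly}(n)$, whatever their dependency measure (Theorem~\ref{th:few}). For general $k$ we show that no polynomial-time algorithm achieves $n^{-(1-\epsilon)}$ unless P $=$ NP, and that a loss nearly linear in the dependency measure is unavoidable under the UGC (Theorem~\ref{th:many}).

These results answer the second question above. They do not determine the exact threshold in the first, which we narrow from $[0.74,\,0.997]$ to $[0.8,\,0.917]$.

\paragraph{Further related work.}
Several of our ingredients are inherited. Removing points of high degree and then cutting the rest with the algorithm of \citet{GW} is the strategy of \citet{CCN}. The use of a coverage problem to choose the top of the tree comes from \citet{NYA}, who use balanced Max-2-SAT. Our hard instances are the Max-3-Cut instances of \citet{KKMO}, and the bound for a single cluster comes from \citet{DMR}, building on \citet{MOO}. What we add there is the analysis of an entire tree.

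For similarities, Dasgupta's cost has an $O(\sqrt{\log n})$-approximation \citep{CC}, and the revenue of \citet{MW} has a $0.585$-approximation \citep{AAV}. For maximizing the number of satisfied triplets, a random tree is optimal under the UGC \citep{CM}.

\section{Peel, Cover or Cut}\label{sec:alg}

To \emph{peel} a point is to split it off from the current cluster as a singleton. A \emph{random tree} on a set peels its points in uniformly random order. Given $A\subseteq V$ and $B=V\setminus A$, we use two kinds of trees.
\begin{itemize}
\item $\Peel(A)$ peels the points of $A$ in uniformly random order and then builds a random tree on $B$.
\item $\Split(A)$ separates $A$ from $B$ at the root and builds a random tree on each side.
\end{itemize}
In both cases \eqref{eq:obj} is a weighted sum of events about the relative order of three points. We may therefore fix the order one position at a time by conditional expectations, and get a tree that is at least as good as the expectation. The algorithm always does this.

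Let $w(S)$ be the weight of the pairs inside $S$, and let $\deg(v)=\sum_jw_{vj}$. A set \emph{covers} the pairs that have at least one endpoint in it. We need two known subroutines. Their failure probabilities can be made exponentially small by repetition.

\begin{fact}[\textbf{Max-Cut}; \citealp{GW}]\label{fact:gw}
In randomized polynomial time one can find a cut of weight at least $0.8785\cdot\max\sum w_{ij}(1-\langle u_i,u_j\rangle)/2$, where the maximum is over unit vectors $(u_i)_{i\in V}$ of any dimension.
\end{fact}

\begin{fact}[\textbf{Maximum vertex coverage}; \citealp{RT,Man}]\label{fact:vc}
Given an edge-weighted graph and an integer $s$, in randomized polynomial time one can find $s$ vertices that cover at least $0.92$ times the largest weight that any $s$ vertices cover.
\end{fact}

\begin{algorithm}[ht]
\caption{\PCC\ (Peel, Cover or Cut)}
\begin{algorithmic}[1]
\STATE If $w(V)=0$, return any tree.
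\STATE If some point $v$ has $\deg(v)\ge4w(V)/|V|$, peel $v$, recurse on $V\setminus\{v\}$, and return the resulting tree.
\STATE For $s=0,\dots,|V|$, find a set $A_s$ of size $s$ by Fact~\ref{fact:vc}.
\STATE Find a cut by Fact~\ref{fact:gw}, and let $A$ be its smaller side.
\STATE Return the best of $\Split(A)$, $\Peel(A)$ and the trees $\Peel(A_s)$.
\end{algorithmic}
\end{algorithm}

\paragraph{Analysis of the \PCC\ Algorithm.} We prove the following guarantee.

\begin{theorem}\label{th:alg}
\PCC\ runs in polynomial time and, with high probability, returns a tree $T$ with $\dis(T)\ge\frac45\,\opt$.
\end{theorem}

\paragraph{Notation.}
Unless stated otherwise, we scale the weights so that $w(V)=1$, and we put $\val(T)=\dis(T)/n\in[0,1]$. Fix an optimal tree $T^*$. Its \emph{spine} is the sequence of clusters $V=C_0\supset C_1\supset\dots\supset C_L$, where $C_{t+1}$ is a largest child of $C_t$ and $C_L$ is a leaf. Let $S_t=C_t\setminus C_{t+1}$ be the other child, and define
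\[
a_t=1-\frac{|C_t|}{n},\qquad R_t=w(C_t),\qquad x_t=1-R_t,\qquad W_t=R_t-R_{t+1},\qquad I_t=w(S_t).
\]
Thus $V\setminus C_t$ has $a_tn$ points and covers weight $x_t$. Step $t$ covers a further weight $W_t$, of which $I_t$ lies inside $S_t$. Note that $x_0=0$ and $x_L=1$. The \emph{SDP deficit} of $C_t$ is
\[
d_t=\min_{\text{unit vectors }u_i}\ \sum_{\{i,j\}\subseteq C_t}w_{ij}\bigl(1+\langle u_i,u_j\rangle\bigr).
\]
Orthogonal vectors show that $0\le d_t\le R_t$. We write $d=d_0$, so the maximum in Fact~\ref{fact:gw} is $1-d/2$.

\paragraph{Plan of the Analysis.}
Suppose that all the candidate trees are poor. Since the trees $\Peel(A_s)$ are poor, no small set covers much weight. Since the two trees built from the cut are poor, $d$ is large (Lemma~\ref{lem:cut}). A large deficit means that the spine cannot cover the weight in a few large steps (Lemmas~\ref{lem:step} and~\ref{lem:spine}). So $T^*$ separates much of the weight only after it has covered a good deal of other weight. By then it has lost many points, and so $T^*$ is poor too.

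We begin with the values of the candidate trees.

\begin{fact}[\textbf{Values of the basic trees}]\label{fact:basic}
Let $a=|A|/n$ and $b=1-a$. The expectation of $|T_{ij}|/n$ is at least the corresponding entry of the following table.
\[
\begin{array}{l|ccc}
&\text{both in }A&\text{one in each}&\text{both in }B\\\hline
\Peel(A)&1-a/3&1-a/2&2b/3\\
\Split(A)&2a/3&1&2b/3
\end{array}
\]
\end{fact}
\begin{proof}
In a random tree, a third point lies outside $T_{ij}$ only if it comes first among the three, which has probability $\frac13$. This gives the entries $2a/3$ and $2b/3$. If $A$ contains $i$ or $j$, then in $\Peel(A)$ the cluster $T_{ij}$ contains all of $B$. It misses each other point of $A$ with probability $\frac13$ if $A$ contains both $i$ and $j$, and with probability $\frac12$ if $A$ contains one of them.
\end{proof}

An unbalanced cut is a bad first split when its uncut pairs lie on the small side. In that situation the small side is good to peel.

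\begin{lemma}[\textbf{From cuts to trees}]\label{lem:cut}
Let $A$ be the smaller side of a cut of weight $c$. Then $\Peel(A)$ or $\Split(A)$ has value at least $\frac23\sqrt{2c}$.
\end{lemma}
\begin{proof}
Choose $\Peel(A)$ with probability $q=\frac{2(b-a)}{3b}\in[0,\frac23]$, and $\Split(A)$ otherwise. By Fact~\ref{fact:basic}, a pair inside $B$ gets at least $\frac{2b}3$. A pair inside $A$ gets at least $\frac{2a}3+qb=\frac{2b}3$. A cut pair gets at least $1-\frac{qa}2=\frac{2b}3+\frac1{3b}$. The expected value is therefore at least $\frac{2b}3+\frac c{3b}\ge\frac23\sqrt{2c}$, by the AM--GM inequality.
\end{proof}

Next we build SDP solutions upward along the spine. From now on, $\tau=\frac{41}{16}$.

\begin{lemma}[\textbf{One step of the spine}]\label{lem:step}
For $0\le t<L$,
\begin{align}
d_t&\le d_{t+1}+W_t,\label{eq:s1}\\
R_td_t&\le R_{t+1}(d_{t+1}+\tau W_t)+2R_tI_t.\label{eq:s2}
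\end{align}
\end{lemma}
\begin{proof}
Start from optimal vectors $u_i$ for $C_{t+1}$. Giving each point of $S_t$ a new orthogonal direction proves \eqref{eq:s1}.

For \eqref{eq:s2}, write $R=R_{t+1}$, $W=W_t$, $e=d_{t+1}$ and $y=2R-e$. Note that $y\ge R$. Take $\beta\in[0,1]$ and a unit vector $u$ orthogonal to all the $u_i$. Assign $u$ to every point of $S_t$, and assign $-\beta u+\sqrt{1-\beta^2}\,u_i$ to each $i\in C_{t+1}$. The pairs inside $C_{t+1}$ contribute $(1-\beta^2)e+2\beta^2R=e+\beta^2y$. The pairs between $S_t$ and $C_{t+1}$ contribute at most $(1-\beta)W$, and those inside $S_t$ contribute $2I_t$. Hence
\[
d_t\le D+2I_t,\qquad\text{where } D=e+(1-\beta)W+\beta^2y.
\]
Since $R_t=R+W$, it suffices to choose $\beta$ so that $(R+W)D\le R(e+\tau W)$.

If $W\ge2y$, take $\beta=1$. Then $D=2R$, and $2(R+W)=e+y+2W\le e+\tau W$, as needed.

If $W<2y$, take $\beta=W/(2y)$. Then $D=e+W-W^2/(4y)$, and
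\begin{align*}
(R+W)D-Re&=W\Bigl(e+\frac{(R+W)(4y-W)}{4y}\Bigr)\le W\Bigl(e+\frac{(R+4y)^2}{16y}\Bigr)\\
&=W\Bigl(2R+\frac R2+\frac{R^2}{16y}\Bigr)\le\tau WR.\qedhere
\end{align*}
\end{proof}

The main lemma combines these steps into an upper bound on the optimum.

\begin{lemma}[\textbf{The spine inequality}]\label{lem:spine}
Let $0\le\xi<1$, $0\le\lambda\le\frac14$, and $H(x)=x+(\tau-1)\max\{0,x-\xi\}$. If $a_t\ge\lambda H(x_t)$ for all $t$, then
\[
1-\val(T^*)\ \ge\ \lambda(1-\xi)\,d.
\]
\end{lemma}
\begin{proof}
We first bound $d$. Let $s$ be the index with $x_s\le\xi<x_{s+1}$, so that $R_{s+1}<1-\xi\le R_s$. We treat the steps before $s$, the step $s$, and the steps after $s$ separately.

Summing \eqref{eq:s1} over $t<s$ gives $d\le x_s+d_s$. Since $1-\xi\le W_s+R_{s+1}$, we get
\[
(1-\xi)d\le W_sx_s+R_{s+1}x_s+(1-\xi)d_s.
\]
At $t=s$, take a convex combination of \eqref{eq:s2} and $R_{s+1}$ times \eqref{eq:s1}, with weight $(x_{s+1}-\xi)/W_s\in(0,1]$ on \eqref{eq:s2}. This gives
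\[
(1-\xi)d_s\le R_{s+1}\bigl(W_s+(\tau-1)(x_{s+1}-\xi)\bigr)+R_{s+1}d_{s+1}+2R_sI_s.
\]
For $t>s$, the inequalities \eqref{eq:s2} telescope. Also
\[
\sum_{t>s}W_tR_{t+1}=\sum_{s<t<t'}W_tW_{t'}=\sum_{t>s}W_t(x_t-x_{s+1}),
\]
and therefore
\[
R_{s+1}d_{s+1}\le\tau\sum_{t>s}W_t(x_t-x_{s+1})+2\sum_{t>s}R_tI_t.
\]
We now chain the three bounds. We use $x_s+W_s=x_{s+1}$ and $R_{s+1}=\sum_{t>s}W_t$, together with $H(x_s)=x_s$ and $H(x_t)=H(x_{s+1})+\tau(x_t-x_{s+1})$ for $t>s$. The result is
\begin{equation}\label{eq:dbound}
(1-\xi)d\le\sum_{t\ge s}W_tH(x_t)+2\sum_{t\ge s}R_tI_t.
\end{equation}

It remains to bound $1-\val(T^*)=\sum w_{ij}(1-|T^*_{ij}|/n)$. A pair between $S_t$ and $C_{t+1}$ has $1-|T^*_{ij}|/n=a_t$. A pair inside $S_t$ has $1-|T^*_{ij}|/n\ge(1+a_t)/2$, because $|S_t|\le|C_t|/2$. So
\begin{align*}
1-\val(T^*)&\ge\sum_t(W_t-I_t)\,\lambda H(x_t)+\sum_tI_t\,\frac{1+\lambda H(x_t)}2\\
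&=\lambda\sum_tW_tH(x_t)+\sum_tI_t\,\frac{1-\lambda H(x_t)}2.
\end{align*}
Since $\lambda H(x)\le\lambda\tau x\le x$, the coefficient of $I_t$ in the last sum is at least $R_t/2\ge2\lambda R_t$. Comparing with \eqref{eq:dbound} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:alg}]
The running time is clear. We assume that the subroutines succeed and use induction on $n$. The case $w(V)=0$ is trivial.

Suppose that Step 2 peels $v$. This earns $n\deg(v)$. Deleting the leaf $v$ from $T^*$ loses at most $n\deg(v)$ on the pairs that contain $v$, and at most $w(V)\le\frac14n\deg(v)$ on the other pairs. So the algorithm earns at least $\frac45$ of the drop in the optimum, and induction applies.

Otherwise, scale so that $w(V)=1$. All degrees are less than $4/n$, so
\begin{equation}\label{eq:cap}
a_t\ge x_t/4\qquad\text{for all }t.
\end{equation}
Let $z$ be the value of the returned tree. The candidate $\Peel(\emptyset)$ shows that $z\ge\frac23$. We may assume that $z\le\frac45$, since $\val(T^*)\le1$.

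\emph{The cut.} By Fact~\ref{fact:gw} and Lemma~\ref{lem:cut}, $z\ge\frac23\sqrt{0.8785\,(2-d)}$. Hence
\begin{equation}\label{eq:dlow}
d\ge2-2.562\,z^2.
\end{equation}

\emph{The covers.} For $s=a_tn$, the set $A_s$ covers weight at least $0.92x_t$. By Fact~\ref{fact:basic}, $z\ge\frac23(1-a_t)+0.92x_t(\frac13+\frac{a_t}6)$. This rearranges to
\begin{equation}\label{eq:cov}
a_t\ge f(x_t),\qquad\text{where } f(x)=\frac{0.92x+2-3z}{2-0.46x}.
\end{equation}

\emph{Applying the spine inequality.} The derivative $f'(x)=1.38(2-z)/(2-0.46x)^2$ is positive and increasing on $[0,1]$, so $f$ is convex there. Let $\kappa x-\sigma$ be its tangent at $x^*=\frac{\tau-1}\tau=\frac{25}{41}$. Since $z\ge\frac23$, we have $0<\kappa<0.63<\tau/4$ and $\sigma\ge-f(0)\ge0$. Put $\lambda=\kappa/\tau\le\frac14$ and $\xi=\sigma/(\kappa-\lambda)\ge0$. Then $\lambda H(x)=\max\{\lambda x,\ \kappa x-\sigma\}$, so \eqref{eq:cap} and \eqref{eq:cov} give $a_t\ge\lambda H(x_t)$ for all $t$. Moreover,
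\[
\lambda(1-\xi)=\frac\kappa\tau-\frac\sigma{\tau-1}=\frac{f(x^*)}{\tau-1}=\frac{32}{1175}(35-41z)>0,
\]
so $\xi<1$. Lemma~\ref{lem:spine} and \eqref{eq:dlow} now give
\[
\tfrac54z-\val(T^*)\ \ge\ P(z):=\frac{32}{1175}(35-41z)(2-2.562z^2)+\frac54z-1.
\]

Finally we check that the cubic $P$ is positive on $[\frac23,\frac45]$. Direct evaluation gives
\[
P(\tfrac8{11})=\frac{155.368}{1563925}>9\cdot10^{-5}\qquad\text{and}\qquad 0<P'(\tfrac8{11})<0.005.
\]
On the interval we have $P''(z)=\frac{32}{1175}(630.252z-179.34)>6$. By Taylor's theorem, $P(z)\ge9\cdot10^{-5}-0.005^2/12>0$. Hence $z\ge\frac45\val(T^*)$.
\end{proof}

\begin{remark}
The proof compares the cut with the SDP value, not with the maximum cut. This matters. On a balanced complete tripartite graph the maximum cut has weight $\frac23$, while the vectors of Lemma~\ref{lem:step} have SDP value $\frac34$, because they combine two splits of the spine.
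\end{remark}

\section{Hardness of Approximation}\label{sec:hard}

A graph with a balanced proper $3$-coloring has a tree of value $\frac89$. We show that graphs that nearly have such a coloring are hard to tell apart from graphs in which no tree has value above $0.815$.

\begin{theorem}\label{th:hard}
Assume the UGC. For every $\epsilon>0$, it is NP-hard to distinguish instances that have a tree with $\val(T)\ge\frac89-\epsilon$ from instances in which every tree has $\val(T)\le0.8143$. This holds even if all weighted degrees are equal. Since $\frac98\cdot0.8143<\frac{11}{12}$, an $\frac{11}{12}$-approximation for dissimilarity-HC is NP-hard.
\end{theorem}

\paragraph{From Trees to Sets.}
Let $\mu(C)=|C|/n$, and let $\sib(C)$ be the sibling of a cluster $C\ne V$. The points outside $T_{ij}$ are partitioned by the siblings of the clusters $C\neq V$ that contain both $i$ and $j$. So every tree satisfies
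\begin{equation}\label{eq:dec}
1-\val(T)=\sum_{C\ne V}\mu(\sib(C))\,w(C)\qquad\text{and}\qquad\sum_{C\ne V}\mu(\sib(C))\,\mu(C)\le1,
\end{equation}
where the sums are over the clusters of $T$. The second sum is the probability that two independent uniform points are distinct.

In the hard instances, $w(C)$ will be bounded below by a Gaussian quantity. Let $\Phi$ be the standard normal distribution function, and let $Z_1,Z_2$ be jointly Gaussian standard normal variables with correlation $-\frac12$. For $x\in[0,1]$, define
\[
\Gamma(x)=\Pr\bigl[Z_1\le\Phi^{-1}(x),\ Z_2\le\Phi^{-1}(x)\bigr].
\]
We then have to bound the first sum in \eqref{eq:dec} over trees of all shapes. We do this by replacing $\Gamma$ with a polynomial for which halving every cluster is provably the best shape:
\[
p(x)=x^2-\tfrac{13}{12}x^2(1-x)^2-x^3(1-x)^3.
\]
The next two lemmas are proved in the supplementary materials.

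\begin{lemma}[\textbf{A polynomial below the Gaussian profile}]\label{lem:gauss}
The function $\Gamma$ is convex, and $\Gamma\ge p$ on $[0,1]$.
\end{lemma}

\begin{lemma}[\textbf{Summing over a hierarchy}]\label{lem:sum}
Every binary tree on $n$ points satisfies
\[
\sum_{C\ne V}\mu(\sib(C))\,p(\mu(C))\ \ge\ 0.18576-\frac1{n^2}.
\]
\end{lemma}

\paragraph{Reduction from Unique Games.}
A unique game consists of a bipartite graph with sides $X$ and $Y$, a label set $[M]$, and a permutation $\pi_{vu}$ of $[M]$ for each edge $uv$ with $u\in X$ and $v\in Y$. A labeling $\ell$ satisfies the edge if $\pi_{vu}(\ell(v))=\ell(u)$. The UGC states that for every $\eta>0$ there is an $M$ for which it is NP-hard to distinguish games where some labeling satisfies a $1-\eta$ fraction of the edges from games where none satisfies more than an $\eta$ fraction. As usual, the graph may be taken to be simple and regular on each side \citep{KR,KKMO}.

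Following \citet{KKMO}, our points are $V=Y\times[3]^M$. The weight of a pair is the probability that the following experiment outputs it.
\begin{enumerate}
\item Choose $u\in X$ uniformly, and choose two independent uniform neighbors $v,v'$ of $u$.
\item Choose $x\in[3]^M$ uniformly. For each $i$ independently, choose $y_i$ uniformly from $[3]\setminus\{x_i\}$.
\item Output the points $(v,x\circ\pi_{vu})$ and $(v',y\circ\pi_{v'u})$, where $(x\circ\pi)_j=x_{\pi(j)}$.
\end{enumerate}
The two points are always distinct. Each is uniform on $V$, so all degrees are equal.

For $g:[3]^M\to[0,1]$, write $g=\sum_{S\subseteq[M]}g_S$ for the orthogonal (Efron--Stein) decomposition under the uniform measure, and put $\Inf_i^{\le m}(g)=\sum_{S\ni i,\,|S|\le m}\|g_S\|_2^2$. This quantity is convex in $g$ and is at most $1$. Its sum over $i$ is at most $m$. The Markov operator that takes $x_i$ to $y_i$ is symmetric, with eigenvalues $1,-\frac12,-\frac12$. So the following is a special case of \citet[Theorem 3.1]{DMR}.

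\begin{fact}[\textbf{Functions with low influences}]\label{fact:dmr}
For every $\zeta>0$ there are $\delta>0$ and $m$, independent of $M$, with the following property. If $g:[3]^M\to[0,1]$ has $\Inf_i^{\le m}(g)<\delta$ for all $i$, then $\E[g(x)g(y)]\ge\Gamma(\E g)-\zeta$, where $x,y$ are drawn as in step 2.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
Fix $\zeta=10^{-10}$, take $\delta$ and $m$ from Fact~\ref{fact:dmr}, and choose $\eta<\min\{\epsilon/2,\ \zeta\delta^2/(4m)\}$. We may assume that $n\ge1000$.

\emph{Completeness.} Suppose that $\ell$ satisfies a $1-\eta$ fraction of the edges. Give the point $(v,x)$ the color $x_{\ell(v)}$. Each color class has $n/3$ points. With probability at least $1-2\eta$, both edges in the experiment are satisfied. The two output points then have the different colors $x_{\ell(u)}$ and $y_{\ell(u)}$. Split off a uniformly random color class at the root, and separate the other two classes next. A pair with different colors has expected $|T_{ij}|/n$ equal to $\frac23\cdot1+\frac13\cdot\frac23=\frac89$. So some tree has value at least $\frac89(1-2\eta)\ge\frac89-\epsilon$.

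\emph{Soundness.} Suppose that no labeling satisfies more than an $\eta$ fraction of the edges. Fix any set $C\subseteq V$. Let $f_v(x)$ be the indicator of $(v,x)\in C$, and let $g_u(x)=\E_{v\sim u}f_v(x\circ\pi_{vu})$. Then
\[
w(C)=\E_u\E_{x,y}[g_u(x)g_u(y)]\qquad\text{and}\qquad\mu(C)=\E_u[\E g_u].
\]

Call $u$ \emph{influential} if $\Inf_i^{\le m}(g_u)\ge\delta$ for some $i$, and label each influential $u$ with such an $i$. By convexity of influences, at least a $\delta/2$ fraction of its neighbors $v$ have $\Inf^{\le m}_j(f_v)\ge\delta/2$ for $j=\pi_{vu}^{-1}(i)$. Each $f_v$ has at most $2m/\delta$ coordinates of influence at least $\delta/2$. Label $v$ with a random one of these, if there is one, and label all remaining vertices arbitrarily. In expectation, this satisfies at least a $\delta^2/(4m)$ fraction of the edges at each influential $u$. By the choice of $\eta$, less than a $\zeta$ fraction of $X$ is influential.

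Fact~\ref{fact:dmr}, Jensen's inequality and Lemma~\ref{lem:gauss} now give
\[
w(C)\ge\E_u\Gamma(\E g_u)-2\zeta\ge\Gamma(\mu(C))-2\zeta\ge p(\mu(C))-2\zeta.
\]
A tree has many clusters, so we need an error term that shrinks with the cluster. Since $w(C)\ge0$ and $p(x)\le x^2$, we have
\[
p(\mu(C))-w(C)\le\min\{2\zeta,\ \mu(C)^2\}\le\sqrt{2\zeta}\,\mu(C).
\]
Substituting this into \eqref{eq:dec} and applying Lemma~\ref{lem:sum}, every tree has
\[
1-\val(T)\ge0.18576-n^{-2}-\sqrt{2\zeta}>0.1857.\qedhere
\]
\end{proof}

\section{Adding Structural Constraints}\label{sec:cons}

We now require the tree to satisfy $k$ triplet constraints, and we compare it with the best tree that satisfies them. We assume that a feasible tree exists. The \texttt{BUILD} algorithm of \citet{Aho} finds one in polynomial time.

\citet{CNC} prove the ratio $2(1-k/n)/(3\,\mathrm{DM})$ for constrained random cutting, where $\mathrm{DM}$ is the dependency measure of the constraints. We need its value only in one simple case. Call $\{a,b\}$ the \emph{base} of $ab|c$. Suppose that for every constraint $ab|c$, neither $\{a,c\}$ nor $\{b,c\}$ is a base. Then $\mathrm{DM}$ is one plus the largest number of constraints that share a base.

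\paragraph{$\bullet$ Few Constraints.}
When $k=O(\log n)$, the dependency measure plays no role, and the ratio $\frac45-o(1)$ is achievable in polynomial time.

\begin{theorem}\label{th:few}
Dissimilarity-HC with $k$ feasible triplet constraints has a randomized $\frac45(1-5k/n)$-approximation algorithm that runs in time $2^{O(k)}\mathrm{poly}(n)$.
\end{theorem}

Let $Z$ be the set of points that occur in constraints. The algorithm splits off $Z$ at the top of the tree, in the best order that the constraints allow.

\begin{definition}[\textbf{Legal sequence}]
An ordered partition $(Z_1,\dots,Z_r)$ of $Z$ is \emph{legal} if, for every constraint $ab|c$, the first block that meets $\{a,b,c\}$ contains both or neither of $a$ and $b$. Its \emph{weight} is the total weight of the pairs whose points lie in different blocks.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{th:few}]
Let $m=|Z|\le3k$ and $U=V\setminus Z$. We may assume that $5k<n$. Let $\opt_U$ be the unconstrained optimum on $U$, and let $w(Z,U)$ be the weight between $Z$ and $U$.

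Whether a block may come next in a legal sequence depends only on the set of points not yet placed. So dynamic programming over the subsets of $Z$ finds a legal sequence of maximum weight $F$ in time $3^m\mathrm{poly}(n)$. Split off its blocks one after another. Give each block the subtree that some feasible tree induces on it, and finish by running \PCC\ on $U$. This tree is feasible, because each constraint $ab|c$ either lies inside one block or is first split into $\{a,b\}$ and $\{c\}$. Its objective value is at least
\[
(n-m)\bigl(F+w(Z,U)\bigr)+\tfrac45\,\opt_U.
\]

Now let $T$ be any feasible tree, and fix a point $l$. List the subtrees that hang off the path from the root to $l$, from the top down, followed by $\{l\}$. Their nonempty intersections with $Z$ form a legal sequence. Two points $i,j\in Z$ lie in different blocks exactly when $l\in T_{ij}$. Summing over $l$ shows that the pairs inside $Z$ contribute at most $nF$ to $\dis(T)$.

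The pairs between $Z$ and $U$ contribute at most $n\,w(Z,U)$. A random tree shows that $\opt_U\ge\frac23(n-m)w(U)$, so the pairs inside $U$ contribute at most
\[
\opt_U+m\,w(U)\le\frac{n+m/2}{n-m}\,\opt_U.
\]
The ratio is therefore at least $\frac45\cdot\frac{n-m}{n+m/2}\ge\frac45(1-\frac{3m}{2n})\ge\frac45(1-\frac{5k}n)$.
\end{proof}

\paragraph{$\bullet$ Many Constraints.}
In general, constraints can force the tree to choose among the pairs it would like to separate early. This choice encodes the independent set problem.

\begin{theorem}\label{th:many}
For every $\epsilon>0$, it is NP-hard to achieve the ratio $n^{-(1-\epsilon)}$ for dissimilarity-HC with feasible triplet constraints. Moreover, assume the UGC. There is a constant $c_0$ such that, for all large $\Delta$, achieving the ratio $c_0\log^2\Delta/\Delta$ is NP-hard under randomized reductions, even when $\mathrm{DM}\le\Delta+1$ and $k\le n/2$.
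\end{theorem}
\begin{proof}
Let $G$ be a graph with $N$ vertices and independence number $\alpha(G)$. For each vertex $u$, create two points $a_u,b_u$ and give this pair weight $1$. Add at least $2N$ further points, which we call free. All other weights are $0$. For each edge $uv$, impose $a_ub_u|a_v$ and $a_vb_v|a_u$.

Let $J$ be an independent set. First split off the pairs $\{a_u,b_u\}$ with $u\notin J$, one pair at a time. Then peel the points of the remaining pairs, and leave the free points for last. This tree is feasible. For each $u\in J$, the cluster $T_{a_ub_u}$ contains all the free points. So $\opt\ge\alpha(G)\,n/2$.

Conversely, let $T$ be feasible. For a point $l$, put $J_l=\{u: l\in T_{a_ub_u}\}$. If $u,v\in J_l$, their two clusters are nested, say $T_{a_vb_v}\subseteq T_{a_ub_u}$. Then $a_v\in T_{a_ub_u}$, so $uv$ is not an edge. Hence every $J_l$ is independent. Since $\dis(T)=\sum_l|J_l|$, a $\rho$-approximate tree yields an independent set of size at least $\rho\,\alpha(G)/2$.

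For the first claim, take $n=4N$. It is NP-hard to approximate $\alpha(G)$ within $N^{1-\epsilon'}$, for every $\epsilon'>0$ \citep{Zuc}.

For the second claim, let $G$ have maximum degree $\Delta$, so that $\mathrm{DM}\le\Delta+1$, and add free points until $k\le n/2$. Under the UGC, it is hard to approximate $\alpha(G)$ on such graphs within a factor $\Omega(\Delta/\log^2\Delta)$ \citep{AKS}.
\end{proof}

\section{Conclusion}
Under the UGC, the best polynomial-time ratio for dissimilarity-HC lies between $\frac45$ and $\frac{11}{12}$. Logarithmically many triplet constraints leave the ratio $\frac45$ essentially intact, while in general a loss nearly linear in the dependency measure cannot be avoided.

The exact unconstrained threshold remains open, and we do not expect either bound to be tight. The algorithm rounds a single cut or cover and then continues at random. The hardness proof bounds each cluster separately and does not use how the clusters are nested in Gaussian space.

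\appendix
\section{Supplementary Materials}
\subsection{Deferred proofs from Section~\ref{sec:hard}}

Both proofs use the expansion
\[
p(x)=-\tfrac1{12}x^2+\tfrac76x^3+\tfrac{23}{12}x^4-3x^5+x^6.
\]

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Write $t=\Phi^{-1}(x)$, so that $dt/dx=\sqrt{2\pi}\,e^{t^2/2}$. Given $Z_1=t$, the variable $Z_2$ has mean $-t/2$ and variance $3/4$. Differentiating with respect to $x$ on $(0,1)$ gives
\begin{align*}
\Gamma'&=2\Phi(\sqrt3\,t), & \Gamma''&=2\sqrt3\,e^{-t^2},\\
\Gamma^{(4)}&=8\sqrt3\,\pi\,(t^2-1), & \Gamma^{(6)}&=32\sqrt3\,\pi^2(1+t^2)e^{t^2}.
\end{align*}
In particular, $\Gamma$ is convex and twice continuously differentiable on $[0,1]$.

Let $Q=\Gamma-p$. The function $Q^{(6)}=\Gamma^{(6)}-720$ is strictly increasing in $|t|$, so it has at most two zeros in $(0,1)$.

Inclusion--exclusion gives $\Gamma(1-x)=1-2x+\Gamma(x)$. Hence $\Gamma(x)-x^2$ is symmetric about $\frac12$, and so is $Q$. At $0$ we have $Q=Q'=0$ and $Q''=\frac16>0$. At $\frac12$ we have $\Gamma=\frac14+\frac1{2\pi}\arcsin(-\frac12)=\frac16$ and $p=\frac16$. So $Q=Q'=0$ there too, and $Q''(\frac12)=2\sqrt3-\frac{83}{24}>0$. Thus $Q$ is positive just to the right of $0$ and just to the left of $\frac12$.

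Suppose that $Q$ is negative somewhere. By symmetry, it then has two distinct zeros in $(0,\frac12)$ and two in $(\frac12,1)$. With $0,\frac12,1$ this makes seven zeros. Rolle's theorem gives six zeros of $Q'$ strictly between them, and $Q'$ also vanishes at $0,\frac12,1$. So $Q'$ has nine distinct zeros in $[0,1]$. Five more applications of Rolle's theorem give four zeros of $Q^{(6)}$ in $(0,1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
Let $c_j$ be the coefficient of $x^j$ in $p$, and define
\[
\Psi(x)=\sum_{j=2}^6\frac{c_j\,x^{j+1}}{2^j-1}=-\frac{x^3}{36}+\frac{x^4}6+\frac{23x^5}{180}-\frac{3x^6}{31}+\frac{x^7}{63}.
\]
This is the sum one gets by halving a cluster of measure $x$ forever. We claim that, whenever $a,b>0$ and $a+b\le1$,
\begin{equation}\label{eq:bell}
b\,p(a)+a\,p(b)\ \ge\ \Psi(a+b)-\Psi(a)-\Psi(b).
\end{equation}
Apply \eqref{eq:bell} to the measures of the two children of each internal node, and add up. The left sides add up to the sum in the lemma. The right sides telescope to $\Psi(1)-n\Psi(1/n)$. Since $\Psi(1)=0.185765\ldots$ and $\Psi(x)\le x^3$ on $[0,1]$, the lemma follows.

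To prove \eqref{eq:bell}, put $x=a+b$ and $q=ab/x^2\in(0,\frac14]$. The power sums $s_j=(a^j+b^j)/x^j$ satisfy $s_0=2$, $s_1=1$ and $s_{j+1}=s_j-qs_{j-1}$. The left side of \eqref{eq:bell} minus the right side equals $\sum_jc_jx^{j+1}D_j$, where
\[
D_j=qs_{j-1}+\frac{s_{j+1}-1}{2^j-1}.
\]
The recurrence gives $D_2=0$ and
\[
(D_3,D_4,D_5,D_6)=q(1-4q)\cdot\Bigl(\frac37,\ \frac23,\ \frac{25-15q}{31},\ \frac{8-11q}9\Bigr).
\]
So the difference is $x^4q(1-4q)$ times
\[
\frac12+\frac{23}{18}x-\frac{75}{31}x^2+\frac89x^3+qx^2\Bigl(\frac{45}{31}-\frac{11}9x\Bigr).
\]
The last term is nonnegative. Since $x^3\ge2x^2-x$, the other terms add up to at least $\frac12+\frac7{18}x-\frac{179}{279}x^2$. This is positive on $[0,1]$, because $\frac12+\frac7{18}>\frac{179}{279}$.
\end{proof}

\end{document}
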